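\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Comment}[Theorem]{Comment}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\barr}{\operatorname{bar}}

\begin{document}

\title[The half-twist formula via the quantum Casimir]{A short proof of the half-twist type formula for the $R$-matrix, using the quantum Casimir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tingley proved that the $R$-matrix of a symmetrizable Kac-Moody algebra acts on a tensor product of integrable highest weight representations as $(\Theta_V^{-1}\otimes\Theta_W^{-1})\Theta_{V\otimes W}$, for certain bar-linear maps $\Theta$. We derive this from one short calculation: on a singular vector of $V\otimes W$, the quasi $R$-matrix acts as the quantum Casimir operator of $W$. The same calculation shows that $\Theta_{V\otimes W}$ is well defined.
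\end{abstract}

\maketitle

\section{Introduction}

For $\g$ of finite type, Kirillov-Reshetikhin \cite{KR} and Levendorskii-Soibelman \cite{LS} factored the universal $R$-matrix of $U_q(\g)$ as $(X^{-1}\otimes X^{-1})\Delta(X)$, where $X$ comes from the longest element of the Weyl group. Tingley \cite[Theorem 4.1]{T} found a version that needs no longest element. For every symmetrizable Kac-Moody algebra, and all integrable highest weight representations $V$ and $W$, it reads
\begin{equation}\label{formula}
R=(\Theta_V^{-1}\otimes\Theta_W^{-1})\,\Theta_{V\otimes W}.
\end{equation}
Each $\Theta$ is a bar involution multiplied by a power of $q$ on each weight space. The bar involutions of $V$ and $W$ are arbitrary, and that of $V\otimes W$ is prescribed by an explicit formula on singular vectors.

The only earlier proof we know is the one in \cite{T}, which is indirect. It shows that a singular vector is determined by its leading term, that the explicit formula takes singular vectors to singular vectors, and that it fixes a basis of them \cite[Lemmas 2.6, 3.10, 3.12]{T}. It then shows that $\Theta$ is compatible with an automorphism of $U_q(\g)$ reversing the coproduct \cite[Lemma 3.16]{T}, so that a method of Henriques and Kamnitzer \cite{HK} yields an isomorphism $V\otimes W\to W\otimes V$. Finally, this isomorphism is identified with the braiding by reducing to irreducible $V$ and $W$ and comparing leading terms.

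Here we replace those four lemmas and the comparison by evaluating $R$ on a singular vector exactly (Lemma \ref{key}). On such a vector the antipode moves raising operators from the first tensor factor to the second. This collapses the quasi $R$-matrix to the quantum Casimir operator of $W$, whose eigenvalues give the powers of $q$ in Tingley's formula. It follows that Tingley's involution of $V\otimes W$ exists and is Lusztig's, and then \eqref{formula} takes one line. We rely on the same two standard facts as \cite{T}: the existence of the $R$-matrix, and complete reducibility.

The tools are old. The Casimir operator and the computation of its eigenvalues go back to Drinfeld \cite{D} and Lusztig \cite[Section 6.1]{L}; we include that computation. Moving raising operators across a singular vector is a standard device (see for example \cite[Lemma 3.1]{M}). The bar involution built from the quasi $R$-matrix is due to Lusztig \cite[Section 27.3]{L}; see \cite{BW} for its use in the Kac-Moody case. Our contribution is the observation that together they give Tingley's formula.

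Section \ref{background} sets up notation and contains the calculation. Section \ref{maketheta} defines $\Theta$. Section \ref{main} proves \eqref{formula} (Theorem \ref{main_th}) and, as a by-product, answers a question from \cite{T0} that was left open in \cite{T}. Section \ref{future} has some closing remarks.

\section{Background}\label{background}

\subsection{Conventions}
Our notation is essentially that of \cite{T}.

$\bullet$ $\g$ is a symmetrizable Kac-Moody algebra with simple roots $\alpha_i$, simple coroots $H_i$ and weight lattice $P$. The invariant form $(\cdot,\cdot)$ is rational on $P$, and $d_i=(\alpha_i,\alpha_i)/2$ is a positive integer. We fix $\rho\in P$ with $(\alpha_i,\rho)=d_i$ for all $i$.

$\bullet$ The ground field is $\bq(q^{1/k})$, with $k$ chosen so that $k(P,P)\subset 2\mathbb{Z}$. A map is \emph{bar-linear} if it is semilinear for the automorphism $q^{1/k}\mapsto q^{-1/k}$.

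$\bullet$ $U=U_q(\g)$ has the usual generators $E_i,F_i,K_H$, and $K_i=K_{d_iH_i}$ acts in weight $\beta$ by $q^{(\alpha_i,\beta)}$. The $E_i$ generate $U^+$ and the $F_i$ generate $U^-$. The coproduct is
\[
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\quad
\Delta F_i=F_i\otimes 1+K_i^{-1}\otimes F_i,\quad
\Delta K_H=K_H\otimes K_H.
\]

$\bullet$ $\tau$ is the inverse of the antipode. It is the algebra anti-automorphism with
\[
\tau(E_i)=-K_i^{-1}E_i,\qquad \tau(F_i)=-F_iK_i,\qquad \tau(K_H)=K_H^{-1}.
\]

$\bullet$ $x\mapsto\bar x$ is the bar-linear ring involution of $U$ that fixes $E_i,F_i$ and inverts $K_H$. It acts on $U\otimes U$ factor by factor, and $\bar\Delta(x)=\overline{\Delta(\bar x)}$.

$\bullet$ $V_\mu$ is the irreducible type 1 module with dominant integral highest weight $\mu$. A \emph{representation} is a direct sum of such modules. A vector is \emph{singular} if all $E_i$ kill it. By complete reducibility \cite[6.2.2, 6.2.3]{L}, a tensor product of two representations is a representation, so it is generated by its singular vectors.

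\subsection{The $R$-matrix}
We use the existence of the $R$-matrix in the following form.

\begin{Proposition}[{\cite[Theorem 4.1.2]{L}}]\label{quasiR}
There is a unique formal sum $Q=\sum_\gamma Q_\gamma$, over $\gamma\in\sum_i\mathbb{Z}_{\geq0}\alpha_i$, such that $Q_\gamma\in U^+_\gamma\otimes U^-_{-\gamma}$, $Q_0=1\otimes1$, and
\begin{equation}\label{intertwine}
Q\,\Delta(x)=\bar\Delta(x)\,Q\qquad\text{for all }x\in U.
\end{equation}
\end{Proposition}

Lusztig's coproduct is opposite to ours, and $Q$ is obtained from his quasi $R$-matrix by exchanging the two factors and applying bar to both. The \emph{standard $R$-matrix}, as in \cite[Proposition 2.3]{T}, acts on a tensor product of representations by
\[
R=AQ,\qquad\text{where }A(v\otimes w)=q^{(\wt v,\wt w)}\,v\otimes w.
\]
Since $A\bar\Delta(x)=\Delta^{op}(x)A$, Equation \eqref{intertwine} is the familiar relation $R\Delta(x)=\Delta^{op}(x)R$ with the factor $A$ removed.

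\subsection{A useful lemma}
Put $c(\beta)=(\beta,\beta+2\rho)$, so that
\begin{equation}\label{cstep}
c(\beta-\alpha_i)=c(\beta)-2(\alpha_i,\beta).
\end{equation}

\begin{Definition}
For a representation $W$, let $D_W$ be the linear operator that acts by $q^{c(\beta)-c(\mu)}$ on the $\beta$ weight space of the $V_\mu$-isotypic component of $W$.
\end{Definition}

\begin{Lemma}\label{key}
Let $V$ and $W$ be representations, and let $u\in V\otimes W$ be singular. Then $Qu=(1\otimes D_W)u$.
\end{Lemma}

\begin{proof}
Write $Q=\sum_sX_s\otimes Y_s$ with homogeneous terms, finitely many in each degree, and let $\Omega=\sum_sY_s\tau(X_s)$ act on $W$. A given vector is killed by all elements of $U$ whose weight has large enough height, so this sum and those below are finite on each vector.

The equation $\Delta(E_i)u=0$ says that $(E_i\otimes1)u=(1\otimes\tau(E_i))u$. Operators on different factors commute and $\tau$ reverses products, so $(x\otimes1)u=(1\otimes\tau(x))u$ for all $x\in U^+$. Hence
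\[
Qu=\sum_s(1\otimes Y_s)(X_s\otimes1)u=(1\otimes\Omega)u.
\]

To compute $\Omega$, take $x=F_i$ in \eqref{intertwine}:
\[
\sum_s\big(X_sF_i\otimes Y_s+X_sK_i^{-1}\otimes Y_sF_i\big)
=\sum_s\big(F_iX_s\otimes Y_s+K_iX_s\otimes F_iY_s\big).
\]
Apply $x\otimes y\mapsto y\tau(x)$. The left side becomes $\sum_sY_s(-F_iK_i+F_iK_i)\tau(X_s)=0$, and the right side becomes $-\Omega F_iK_i+F_i\Omega K_i^{-1}$. Thus
\[
\Omega F_i=F_i\,\Omega K_i^{-2}.
\]
By \eqref{cstep}, $D_W$ satisfies the same relation. Both operators fix the singular vectors of $W$, and these generate $W$ under the $F_i$. So $\Omega=D_W$.
\end{proof}

\section{Constructing the system of endomorphisms $\Theta$}\label{maketheta}

\subsection{Bar involution}

\begin{Definition}\label{bardef}
A \emph{bar involution} on a representation $V$ is a bar-linear involution $\barr_V\colon v\mapsto\bar v$ such that $\overline{xv}=\bar x\,\bar v$ for all $x\in U$ and $v\in V$.
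\end{Definition}

Such a map preserves weights and commutes with the $E_i$ and $F_i$, so it also preserves isotypic components. In \cite{T} the fixed vectors are required to span $V$. This is automatic, since $(q-q^{-1})v=(qv+\overline{qv})-q^{-1}(v+\bar v)$.

Fix representations $V$ and $W$ with arbitrary bar involutions. Let $B$ be the bar-linear involution $v\otimes w\mapsto\bar v\otimes\bar w$ of $V\otimes W$.

\begin{Proposition}\label{tensorbar}
There is a unique bar involution $\barr_{V\otimes W}$ on $V\otimes W$ that agrees with $B(1\otimes D_W)$ on singular vectors, namely $\barr_{V\otimes W}=BQ$.
\end{Proposition}

\begin{proof}
By \eqref{intertwine}, $BQ\,\Delta(x)=\Delta(\bar x)\,BQ$. In particular $BQ$ preserves the space of singular vectors. By Lemma \ref{key} it agrees there with $B(1\otimes D_W)$, which is an involution because $\barr_WD_W\barr_W=D_W^{-1}$. So $(BQ)^2$ is a module map fixing all singular vectors. These generate $V\otimes W$, which gives both $(BQ)^2=1$ and uniqueness.
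\end{proof}

\begin{Comment}
This is the involution of \cite[Definition 3.11]{T}. Indeed, let $u=\sum_jv_j\otimes w_j\in V_\lambda\otimes V_\mu$ be singular, with $w_j$ of weight $\beta_j$. Then
\[
B(1\otimes D_{V_\mu})u=\sum_jq^{(\mu,\mu)-(\beta_j,\beta_j)+2(\mu-\beta_j,\rho)}\,\bar v_j\otimes\bar w_j,
\]
which is the defining formula there. Tingley extends it to general $V$ and $W$ by naturality, that is, by splitting them into bar-stable irreducible summands. Both $B$ and $1\otimes D_W$ respect any such splitting.
\end{Comment}

\subsection{The system of endomorphisms $\Theta$}

\begin{Definition}[{\cite[Definitions 3.13, 3.17]{T}}]\label{thetadef}
For a representation $V$, let $J_V$ be the linear operator that acts in weight $\beta$ by $q^{-(\beta,\beta)/2+(\beta,\rho)}$. Given a bar involution on $V$, set $\Theta_V=J_V\barr_V$. In particular $\Theta_{V\otimes W}=J_{V\otimes W}\barr_{V\otimes W}$.
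\end{Definition}

\section{Main Theorem}\label{main}

\begin{Theorem}[{\cite[Theorem 4.1]{T}}]\label{main_th}
Let $\g$ be a symmetrizable Kac-Moody algebra, and let $V$ and $W$ be representations of $U_q(\g)$. For every choice of $\barr_V$ and $\barr_W$, the operator $(\Theta_V^{-1}\otimes\Theta_W^{-1})\Theta_{V\otimes W}$ is the standard $R$-matrix on $V\otimes W$.
\end{Theorem}

\begin{proof}
Expanding $(\beta+\gamma,\beta+\gamma)$ shows that $(J_V^{-1}\otimes J_W^{-1})J_{V\otimes W}=A^{-1}$. Also $BA^{-1}B=A$, since $B$ inverts $q$ and preserves the weight of each factor. So, by Proposition \ref{tensorbar},
\[
(\Theta_V^{-1}\otimes\Theta_W^{-1})\Theta_{V\otimes W}
=B(J_V^{-1}\otimes J_W^{-1})J_{V\otimes W}BQ=BA^{-1}BQ=R.\qedhere
\]
\end{proof}

\begin{Comment}
In \cite[Section 6]{T0}, Tingley defined $\Theta_{V\otimes W}$ in another way, using global bases. He proved \eqref{formula} for that definition in finite type, and asked in \cite[Section 8]{T0} whether it holds in general. It does, because the two definitions agree. To see this, extend scalars from $\bq$ to $\mathbb{C}$ to match \cite{T0}.

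The map that \cite{T0} attaches to a global basis is the bar-linear map that agrees with $J$ on the highest weight basis elements and satisfies $\Theta F_i=K_iF_i\Theta$. Since $JF_i=K_iF_iJ$, this is the map of Definition \ref{thetadef} for the bar involution fixing those elements. The global basis chosen there for $V_\lambda\otimes V_\mu$ has highest weight elements of the form $\pi_\nu(b_\lambda\otimes b)$. Here $b_\lambda$ and $b$ are global basis elements, $b_\lambda$ is of highest weight, and $\pi_\nu$ is the projection onto an isotypic component. Both $B$ and $Q$ fix $b_\lambda\otimes b$, and the bar involution $BQ$ commutes with $\pi_\nu$. So $BQ$ fixes these highest weight elements, and the two versions of $\Theta_{V_\lambda\otimes V_\mu}$ coincide. The general case follows by taking direct sums.
\end{Comment}

\section{Future directions}\label{future}

The proof of Lemma \ref{key} uses neither integrability nor irreducibility. It applies to any two highest weight modules, such as Verma modules, if $\mu$ in the definition of $D_W$ is taken to be the highest weight of $W$. In that setting singular vectors need not generate $V\otimes W$. One could look for a similarly explicit description of $BQ$ on a set of vectors that does.

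One motivation for \cite{T} was to extend the relation between Drinfeld's unitarized $R$-matrix and the crystal commutor \cite{KT} beyond finite type. We do not address that problem here. Lemma \ref{key} gives every term of $Ru$ for singular $u$, which may be of use for it.

\end{document}
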